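\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\actson}{\curvearrowright}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\R}{\mathbf R}
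\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\Ow}{\Omega_{\mathrm w}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Non-singular actions of Roelcke precompact Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A40; Secondary 22A25, 46L55}
\keywords{non-singular actions, Roelcke precompact groups, weakly wandering sets, invariant weights}

\begin{document}

\begin{abstract}
Tsankov showed that the non-singular actions of a non-archimedean, Roelcke precompact, Polish group are disjoint unions of actions induced from probability measure-preserving actions of open subgroups. We prove a structure theorem for all Roelcke precompact Polish groups: every non-singular action splits canonically into a part of this form and a part which, for every neighborhood $U$ of the identity, is covered by sets that wander weakly under elements of $U$. The theorem holds for actions on arbitrary von Neumann algebras, and its proof uses no classification of unitary representations. We show that the second part of a non-singular action is absent in several situations, including all actions of the unitary group, and we construct a continuous action on the Cantor space for which it is everything.
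\end{abstract}

\maketitle

\section{Introduction}

One of the oldest questions in ergodic theory is whether an action that preserves a measure class preserves a measure in that class. For $\Z$, the answer is often negative. For some much larger groups, it has recently been found to be always positive. The purpose of this paper is to determine how far this rigidity extends among Roelcke precompact groups.

We begin with some terminology. By a \emph{neighborhood} in a topological group $G$, we always mean a neighborhood of $1_G$. The group is \emph{Roelcke precompact} if, for each neighborhood $U$, finitely many sets of the form $UgU$ cover $G$. It is \emph{non-archimedean} if each neighborhood contains an open subgroup. A \emph{non-singular action} of $G$ on a $\sigma$-finite measure space $(\Omega,\mu)$ is a continuous homomorphism to the automorphism group $\Aut^*(\mu)$ of the Boolean algebra of measurable sets modulo null sets. The action is \emph{induced from a probability measure-preserving (pmp) action} of an open subgroup $V$ if there is a $V$-invariant set $E$ such that the sets $gE$, for $gV\in G/V$, partition $\Omega$, and $V$ preserves a probability measure equivalent to $\mu|_E$. Summing the translates of that measure gives a $G$-invariant $\sigma$-finite measure equivalent to $\mu$.

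Nessonov~\cite{Nes} proved that all non-singular actions of $\Sym(\N)$ have an equivalent invariant measure. Tsankov~\cite[Theorem~1.1]{T24} then showed that if $G$ is Polish, Roelcke precompact, and non-archimedean, every non-singular action of $G$ is a countable disjoint union of actions induced from pmp actions of open subgroups. Barritault, Jahel, and Joseph~\cite{BJJ25} adapted his argument to \emph{dissociated} permutation groups, such as the isometry group of the rational Urysohn space~\cite{BJJ24}. All of these results concern permutation groups. The proofs start from a vector fixed by an open subgroup and rely on detailed knowledge of the unitary representations.

The class of Roelcke precompact Polish groups is much wider: it consists of the automorphism groups of $\aleph_0$-categorical metric structures~\cite{BT}. Many of them are connected, and we know of no general description of their representations. Moreover, Tsankov's conclusion can fail for them, as the tautological action of $\Aut^*(\mu)$ shows. Our main theorem says that there is exactly one way in which it can fail. Say that a measurable set is \emph{weakly wandering in $U\sub G$} if it has an infinite sequence of pairwise disjoint translates by elements of $U$.

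\begin{theorem}\label{th:main}
Let $G$ be a Roelcke precompact Polish group. For every non-singular action $G\actson(\Omega,\mu)$, there is a countable partition $\Omega=\Ow\sqcup\bigsqcup_i\Omega_i$ into invariant sets such that:
\begin{enumerate}
\item on each $\Omega_i$, the action is induced from a pmp action of a self-commensurating open subgroup;
\item for every neighborhood $U$, the set $\Ow$ is a countable union of sets that are weakly wandering in $U$.
\end{enumerate}
These properties determine $\Ow$. In particular, the action is a disjoint union of actions induced from pmp actions of open subgroups iff $\Ow$ is null.
\end{theorem}

A finite measure invariant under an open subgroup $V$ vanishes on the sets that are weakly wandering in $V$. It follows easily that $\Ow$ is null when $G$ is non-archimedean, so Theorem~\ref{th:main} contains Tsankov's theorem. In general, the open subgroups are not given in advance, and the main work is to construct them.

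The statement can be viewed as a local form of the theorem of Hajian, Kakutani, and It\^o~\cite{HK,HI}, according to which the only obstruction to an equivalent invariant probability measure is a non-null set that is weakly wandering in $G$. For instance, if $G$ is Roelcke precompact and connected, it suffices to exclude weak wandering in one arbitrarily small neighborhood. Nothing of the kind is true for $G=\R$.

We deduce Theorem~\ref{th:main} from a result about actions on a von Neumann algebra $N$. Call a projection $q\in N$ \emph{$U$-null} if $u_n\cdot q\to0$ $\sigma$-weakly for some sequence $(u_n)$ in $U$, and set
\begin{equation}\label{eq:w}
w_U=\bigvee\{q : q\text{ is $U$-null}\},\qquad
w=\bigwedge\{w_U : U\text{ is a neighborhood}\}.
\end{equation}

\begin{theorem}\label{th:vN}
Let a Roelcke precompact Polish group $G$ act continuously on a von Neumann algebra $N$. Then there is a $G$-invariant set $\Phi$ of normal states, with open, self-commensurating stabilizers, whose supports are pairwise orthogonal and sum to $1-w$. In particular, $N$ has a $G$-invariant, normal, semifinite weight with support $1-w$.
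\end{theorem}

Global decompositions by weakly wandering projections have been studied for amenable groups; see \cite{BS}. To our knowledge, Theorem~\ref{th:vN} is new even for oligomorphic groups. When $N$ is a type I factor, it extends to all Roelcke precompact Polish groups the decomposition of representations from \cite{T12} on which the proof in \cite{T24} rests (Corollary~\ref{c:rep}).

Next we describe situations in which there is no wandering part. The first statement below contains the results of both \cite{T24} and \cite{BJJ25} on induced actions. It also covers groups such as $K^M\rtimes\Aut(M)$, where $K$ is compact metrizable and $M$ is a countable $\aleph_0$-categorical structure.

\begin{theorem}\label{th:groups}
Let $G$ be either a Roelcke precompact, closed group of isometries of a locally compact, separable metric space, or a dissociated permutation group. Then for every continuous action of $G$ on a von Neumann algebra, there is an invariant set of normal states, with open stabilizers, whose supports are pairwise orthogonal and sum to $1$. In particular, the action preserves a faithful, normal, semifinite weight.
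\end{theorem}

For an arbitrary Roelcke precompact Polish group, $\Ow$ is null for continuous actions with locally bounded Radon--Nikodym derivatives (Corollary~\ref{c:cont}). Continuity alone is not enough (Example~\ref{ex:Cantor}). Finally, a separate argument settles three classical connected groups. Here $\lambda$ is the Lebesgue measure on $[0,1]$, and all three groups carry the strong operator topology.

\begin{theorem}\label{th:classical}
Every non-singular action of the unitary group $\mathrm U(\ell^2)$, of the orthogonal group $\mathrm O(\ell^2_\R)$, or of the group $\Aut(\lambda)$ of measure-preserving transformations has an equivalent invariant probability measure.
\end{theorem}

Avraham-Re'em and Peterzil~\cite{AP} recently proved that the \emph{pointwise} non-singular actions of these and many other L\'evy groups are trivial. For these three groups, this also follows from Theorem~\ref{th:classical} and the theorem of Glasner, Tsirelson, and Weiss~\cite{GTW}. Theorem~\ref{th:classical} applies to all actions on measure algebras, of which there are many non-trivial ones.

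Theorems~\ref{th:main}--\ref{th:groups} come from a result about representations that preserve a cone (Theorem~\ref{th:cone}). Its proof has three steps. A gap in the values of matrix coefficients produces a vector whose orbit under some neighborhood is precompact. The neighborhood is then replaced by an open subgroup. Lastly, the vector is modified so that its $G$-orbit becomes orthonormal. We use the description of the Roelcke completion due to Ben Yaacov and Tsankov~\cite{BT}. Minimizing norms over the weak closure of a group is an idea from the Jacobs--de Leeuw--Glicksberg theory~\cite{dLG}, and the last step is close to the extraction of asymptotically free types by Chevalier and Hrushovski~\cite{CH}.

\section{Roelcke precompact groups}

Throughout this section, $G$ is a Roelcke precompact Polish group. We will repeatedly use the following consequence of the pigeonhole principle: for every neighborhood $W$, every sequence in $G$ has a subsequence $(g_n)$ with $g_m\in Wg_nW$ for all $m,n$.

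\subsection{Cauchy sequences}

Fix a compatible left-invariant metric on $G$, and call a sequence \emph{left Cauchy} if it is Cauchy for this metric. The next lemma is a sequential form of the description of the Roelcke completion in \cite{BT}.

\begin{lemma}\label{l:factor}
Let $U$ be a neighborhood. Every sequence in $G$ has a subsequence of the form $g_n=a_n^{-1}b_n$, where $(a_n)$ and $(b_n)$ are left Cauchy and $a_n\in U$ for all $n$.
\end{lemma}
\begin{proof}
Suppose that $U$ contains the open ball of radius $2\eps$ around $1_G$, and let $W_n$ be the open ball of radius $2^{-n}\eps$; it is symmetric. By diagonalization, there is a subsequence with $g_{n+1}=u_n^{-1}g_nv_n$ for some $u_n,v_n\in W_n$. Set $a_0=1_G$, $b_0=g_0$, $a_{n+1}=a_nu_n$, and $b_{n+1}=b_nv_n$.
\end{proof}

Unitary representations are always assumed to be strongly continuous, and we use the same letter for a group element and the corresponding operator. If $(a_n)$ is left Cauchy, then $\nm{a_n\xi-a_m\xi}=\nm{a_m^{-1}a_n\xi-\xi}\to0$ for every vector $\xi$. Thus, in the situation of Lemma~\ref{l:factor}, there are linear isometries $x,y$ such that
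\begin{equation}\label{eq:xy}
\begin{gathered}
a_n\to x,\quad b_n\to y\quad\text{strongly},\\
a_n^{-1}\to x^*,\quad b_n^{-1}\to y^*,\quad g_n\to x^*y\quad\text{weakly}.
\end{gathered}
\end{equation}

\subsection{Isometric actions and open subgroups}

Let $G$ act continuously by isometries on a complete metric space $(Y,d)$. The arguments of this subsection are in the spirit of Ben Yaacov's study of such actions in \cite{BY}.

\begin{lemma}\label{l:open}
Let $z\in Y$ and let $W$ be a neighborhood. There is $r>0$ such that every $c\in G$ with $\sup_{z'\in Wz}d(cz',z')<r$ satisfies $cz\in\cl{W^2z}$.
\end{lemma}
\begin{proof}
Otherwise, there are $c_n$ converging to the identity uniformly on $Wz$ with $c_nz\notin\cl{W^2z}$ for all $n$. After passing to a subsequence, we can write $c_0=u_nc_nv_n$ with $u_n,v_n\in W$. Then $d(c_0z,u_nv_nz)=d(c_nv_nz,v_nz)\to0$, so $c_0z\in\cl{W^2z}$, a contradiction.
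\end{proof}

\begin{prop}\label{p:subgroup}
Let $p\in Y$ and suppose that $Up$ is precompact for some neighborhood $U$. Then $Vp$ is precompact for some open subgroup $V\le G$.
\end{prop}
\begin{proof}
Let $W$ be a symmetric neighborhood with $W^4\sub U$. We first show that there is $r>0$ such that for all $g\in G$,
\begin{equation}\label{eq:ball}
d(gp,p)<r\implies gp\in\cl{W^4p}.
\end{equation}
Suppose instead that $g_np\to p$ and $g_np\notin\cl{W^4p}$ for all $n$. We may assume that $g_n=u_nhv_n$ with $u_n,v_n\in W$ and $h$ fixed. The $v_n$ map the compact set $C=\cl{W^3p}$ isometrically into the compact set $\cl{W^4p}$. By the Arzel\`a--Ascoli theorem, we may also assume that the maps $b_n=hv_n$ converge uniformly on $C$. Let $z=\lim b_np$, so that $z\in h\cl{Wp}$. Since $d(b_np,u_n^{-1}p)=d(g_np,p)\to0$, we also have $z\in\cl{Wp}$.

Put $W_1=W\cap hWh^{-1}$. For every $k$,
\[
b_k^{-1}W_1z=v_k^{-1}(h^{-1}W_1h)h^{-1}z\sub W^2\,\cl{Wp}\sub C.
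\]
Consequently,
\[
\sup_{z'\in W_1z}d(b_nb_k^{-1}z',z')\le\sup_{c\in C}d(b_nc,b_kc)\longrightarrow0
\quad\text{as }n,k\to\infty.
\]
By Lemma~\ref{l:open}, $b_nb_k^{-1}z\in\cl{W_1^2z}\sub C$ for all large $n$ and $k$. Fix a large $n$ and let $k\to\infty$. As $b_k^{-1}z\to p$, we obtain $b_np\in C$, whence $g_np=u_nb_np\in\cl{W^4p}$. This contradiction proves \eqref{eq:ball}.

By \eqref{eq:ball} and homogeneity, all open balls of radius $r$ in the metric space $Gp$ are precompact. Let $D=\{g : d(gp,p)<r/2\}$, a symmetric neighborhood, and let $V=\bigcup_jD^j$ be the open subgroup it generates. Each $D^jp$ is precompact, by induction. Indeed, if finitely many $r/2$-balls of $Gp$ cover $D^jp$, then the $r$-balls with the same centers cover $D^{j+1}p$. Finally, if $G=DFD$ with $F$ finite, then $V=D(F\cap V)D$, so $V=D^j$ for some $j$.
\end{proof}

\section{Representations with an invariant cone}

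Let $G\actson\cH$ be a unitary representation. By an \emph{invariant cone}, we mean a closed, convex, $G$-invariant cone $P\sub\cH$ such that $\ip{\xi,\eta}\ge0$ for all $\xi,\eta\in P$. Being closed and convex, $P$ is weakly closed, so it is preserved by all weak limits of operators from $G$. The example to keep in mind is the cone of non-negative functions in the Koopman representation of a non-singular action.

\subsection{Vectors fixed by a subgroup}

In this subsection, $G$ is any topological group and $P$ is an invariant cone in a representation of $G$.

\begin{lemma}\label{l:average}
Let $L\le G$ and $0\ne\xi\in P$. Suppose that $L\xi$ is covered by finitely many balls of radius $\nm\xi/2$ centered in $L\xi$. Then $L$ fixes a non-zero vector of $P$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the sum of the centers. If $\eta\in L\xi$ lies in the ball centered at $\xi'$, then $\ip{\eta,\sigma}\ge\ip{\eta,\xi'}\ge\nm\xi^2/2$. So the closed convex hull of $L\xi$ does not contain $0$. Its unique element of least norm is as required.
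\end{proof}

\begin{defn}
The group $G$ \emph{has finite coefficients} if, for every unitary representation of $G$ and every vector $\xi$ fixed by an open subgroup, the set $\{\ip{g\xi,\xi} : g\in G\}$ is finite.
\end{defn}

Following \cite{BJJ25}, a closed subgroup $G\le\Sym(M)$, with $M$ countable, is \emph{dissociated} if in each of its unitary representations, $p_Ap_B=p_{A\cap B}$ for all finite $A,B\sub M$. Here $p_A$ is the projection onto the vectors fixed by the pointwise stabilizer of $A$.

\begin{lemma}\label{l:finite}
Roelcke precompact groups and dissociated groups have finite coefficients.
\end{lemma}
\begin{proof}
In the first case, an open subgroup has finitely many double cosets. In the second, let $\xi=p_A\xi$, $g\in G$, and $B=A\cap g^{-1}A$. Then
\[
\ip{g\xi,\xi}=\ip{p_Ap_{gA}g\xi,\xi}=\ip{p_{gB}g\xi,\xi}=\ip{gp_B\xi,\xi}.
\]
This depends only on $g|_B$, which is one of finitely many partial maps from $A$ to $A$.
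\end{proof}

\begin{prop}\label{p:orthonormal}
Suppose that $G$ has finite coefficients and that some non-zero $\xi\in P$ is fixed by an open subgroup. Then $P$ contains a vector whose orbit is an orthonormal set.
\end{prop}
\begin{proof}
Let $R=\{\ip{g\xi,\xi} : g\in G\}$ and let $K\sub P$ be the weak closure of $G\xi$. As $R$ is finite, taking weak limits in one variable at a time shows that all inner products of elements of $K$ lie in $R$. Thus only finitely many distances occur in $K$. It follows that $K$ is discrete in norm and that its elements have open stabilizers. Choose $\zeta\in K\setminus\{0\}$ of least norm, and join two distinct elements of $G\zeta$ by an edge if they are not orthogonal.

This graph is locally finite. Otherwise, some sequence of distinct neighbors $\zeta_n$ of $\zeta$ converges weakly to some $\zeta'\in K$. Then $\ip{\zeta',\zeta}\ge\min(R\setminus\{0\})$, so $\zeta'\ne0$ and $\nm{\zeta'}\ge\nm\zeta=\nm{\zeta_n}$. Hence $\zeta_n\to\zeta'$ in norm, contradicting discreteness.

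The connected component $C$ of $\zeta$ is finite. Suppose not, let $k\ge1$ be the common degree of the vertices, and define $f\in\ell^2(G\zeta)$ by $f(v)=(2k)^{-\dist(v,\zeta)}$ for $v\in C$ and $f(v)=0$ elsewhere. The stabilizer of $\zeta$ fixes $f$. Take $g_n$ such that the $g_n\zeta$ are distinct elements of $C$. By local finiteness, $g_nf\to0$ pointwise, hence weakly. So the strictly positive numbers $\ip{g_nf,f}$ tend to $0$, which is impossible because $G$ has finite coefficients.

Distinct components are mutually orthogonal, so the normalization of the non-zero vector $\sum_{v\in C}v$ has an orthonormal orbit.
\end{proof}

\subsection{A local criterion}

For an invariant cone $P$ and $U\sub G$, define
\[
P_U=\{\zeta\in P : u_n\zeta\to0\text{ weakly for some sequence $(u_n)$ in $U$}\}.
\]

\begin{theorem}\label{th:cone}
Let $G$ be a Roelcke precompact Polish group and let $P$ be an invariant cone in a unitary representation $G\actson\cH$. The following are equivalent:
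\begin{enumerate}
\item there are a neighborhood $U$ and a non-zero $\xi\in P$ with $\xi\perp P_U$;
\item there are a neighborhood $U$ and a non-zero $\eta\in P$ with $U\eta$ precompact in norm;
\item some open subgroup fixes a non-zero vector of $P$;
\item $P$ contains a vector whose orbit is an orthonormal set.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (ii)~$\Rightarrow$~(iii) follows from Proposition~\ref{p:subgroup} and Lemma~\ref{l:average}, and (iii)~$\Rightarrow$~(iv) from Lemma~\ref{l:finite} and Proposition~\ref{p:orthonormal}. If $\xi$ is as in (iv), its stabilizer $U$ is open and $\ip{\zeta,\xi}=\ip{u\zeta,\xi}$ for all $u\in U$ and all $\zeta$, which gives (i).

It remains to prove (i)~$\Rightarrow$~(ii). Replace $\cH$ by the closed span of $G\xi$, and $P$ by its intersection with this span. Then $\cH$ is separable, $\xi$ is cyclic, and (i) still holds. Let $(h_n)$ be dense in $G$ and put $\theta=\sum_n2^{-n}h_n\xi\in P$. A vector of $P$ orthogonal to $\theta$ is orthogonal to every $h_n\xi$. Thus
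\begin{equation}\label{eq:theta}
\zeta\in P\text{ and }\ip{\zeta,\theta}=0\implies\zeta=0.
\end{equation}

We claim that there is $\delta>0$ such that for all $g\in G$,
\begin{equation}\label{eq:gap}
\ip{g\xi,\xi}>0\implies\ip{g\theta,\theta}\ge\delta.
\end{equation}
If not, there are $g_n$ with $\ip{g_n\xi,\xi}>0$ and $\ip{g_n\theta,\theta}\to0$. We may assume that $g_n=a_n^{-1}b_n$ as in Lemma~\ref{l:factor}. Let $x,y$ be as in \eqref{eq:xy}, and fix $m$ such that $a_n^{-1}a_m$ and $b_n^{-1}b_m$ belong to $U$ for all $n\ge m$. We have $\ip{x^*y\theta,\theta}=0$, so $x^*y\theta=0$ by \eqref{eq:theta}. In other words,
\[
(a_n^{-1}a_m)(a_m^{-1}y\theta)\to0\quad\text{weakly as }n\to\infty,
\]
and therefore $a_m^{-1}y\theta\in P_U$. By (i), $\ip{\theta,y^*a_m\xi}=\ip{a_m^{-1}y\theta,\xi}=0$. A second application of \eqref{eq:theta} gives $y^*a_m\xi=0$, that is,
\[
(b_n^{-1}b_m)(b_m^{-1}a_m\xi)\to0\quad\text{weakly as }n\to\infty.
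\]
So $g_m^{-1}\xi\in P_U$, and (i) yields $\ip{g_m\xi,\xi}=0$. This contradiction proves the claim.

Let $S$ be the closure of the image of $G$ in the weak operator topology. It is a compact, metrizable semigroup of contractions that preserve $P$. By taking limits, we see that \eqref{eq:gap} holds for all $g\in S$. Define
\[
\rho=\inf\{\nm{s\theta} : s\in S,\ s\xi\ne0\},
\]
and choose $s_n\in S$ with $s_n\xi\ne0$ and $\nm{s_n\theta}\to\rho$. As $\xi$ is cyclic, we can multiply each $s_n$ on the left by an element of $G$ so that $\ip{s_n\xi,\xi}>0$. We may also assume that the vectors $\eta_n=s_n\theta$ converge weakly to some $\eta\in P$. By \eqref{eq:gap}, $\ip{\eta,\theta}\ge\delta$, so $\eta\ne0$.

To see that $U\eta$ is precompact, take a sequence $(u_k)$ in $U$ and pass to a subsequence that converges to some $t\in S$. By (i), $s_n\xi\notin P_U$, so $ts_n\xi\ne0$ and hence $\nm{t\eta_n}\ge\rho$. Writing $T=(1-t^*t)^{1/2}$, we obtain
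\[
\nm{T\eta_n}^2=\nm{\eta_n}^2-\nm{t\eta_n}^2\le\nm{\eta_n}^2-\rho^2\longrightarrow0.
\]
As $T\eta_n\to T\eta$ weakly, we have $T\eta=0$, i.e., $\nm{t\eta}=\nm\eta$. Thus $u_k\eta$ converges weakly to a vector of the same norm, so it converges in norm.
\end{proof}

\section{Actions on von Neumann algebras and measure spaces}

\subsection{The standard form}

An action of $G$ on a von Neumann algebra $N$ by automorphisms is \emph{continuous} if the orbit maps of the associated action on the predual $N_*$ are norm continuous. We need the following properties of the standard form.

\begin{fact}[Haagerup~\cite{Haa}; see also {\cite[Section~IX.1]{Tak}}]\label{f:standard}
Let $G\actson N$ be a continuous action. There are a faithful, normal, unital representation of $N$ on a Hilbert space $\cH$, a unitary representation $G\actson\cH$ with $g\cdot a=gag^{-1}$ for all $a\in N$, and an invariant cone $P\sub\cH$, with the following properties. Write $\omega_\xi(a)=\ip{a\xi,\xi}$ and let $s(\xi)\in N$ be the support of $\omega_\xi$, i.e., the least projection in $N$ that fixes $\xi$. Then:
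\begin{enumerate}
\item $\xi\mapsto\omega_\xi$ is an equivariant bijection from $P$ onto the positive part of $N_*$;
\item for $\xi,\eta\in P$, we have $\xi\perp\eta$ iff $s(\xi)s(\eta)=0$.
\end{enumerate}
\end{fact}

For $N=L^\infty(\Omega,\mu)$, the continuous actions are the non-singular ones, $\cH$ is the Koopman representation, and $P$ consists of the non-negative functions.

If $r\in N$ is an invariant projection, then $P(r)=\{\xi\in P : r\xi=\xi\}$ is again an invariant cone. Call a $G$-invariant set $\Phi$ of normal states with pairwise orthogonal supports an \emph{orthogonal system}, and denote the sum of the supports by $s(\Phi)$. This is an invariant projection. Distinct members of $\Phi$ are at distance $2$, so their stabilizers are open. The weight $\sum_{\phi\in\Phi}\phi$ is normal and invariant, and its support is $s(\Phi)$. It is semifinite, because it vanishes on $1-s(\Phi)$ and takes the value $1$ on the support of each $\phi\in\Phi$.

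By Zorn's lemma, there is a maximal (possibly empty) orthogonal system.

\begin{lemma}\label{l:maximal}
Let $\Phi$ be a maximal orthogonal system and let $r\le1-s(\Phi)$ be an invariant projection. Then no vector of $P(r)$ has an orthonormal orbit.
\end{lemma}
\begin{proof}
If $\xi$ were such a vector, then by Fact~\ref{f:standard}, the states $\omega_{g\xi}$ could be added to $\Phi$.
\end{proof}

\subsection{A decomposition theorem}

Recall the projection $w$ from \eqref{eq:w}. It is invariant, because $g\cdot w_U=w_{gUg^{-1}}$.

\begin{lemma}\label{l:null}
Let $G$ be a Roelcke precompact Polish group and let $r\le1-w$ be a non-zero invariant projection. Then $P(r)$ satisfies condition \textup{(i)} of Theorem~\ref{th:cone}.
\end{lemma}
\begin{proof}
As $r\not\le w$, there is a symmetric neighborhood $U$ with $r\not\le w_{U^3}$. The non-zero projection $f=r-(r\wedge w_{U^3})$ is orthogonal to every $U^3$-null projection below $r$. Choose a non-zero $\xi\in P$ with $s(\xi)\le f$. We will show that $\xi\perp P(r)_U$.

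Let $\zeta\in P(r)$ and suppose that $u_n\zeta\to0$ weakly, with $u_n\in U$. By Lemma~\ref{l:factor}, we may assume that $u_n=a_n^{-1}b_n$, where $a_n\in U$ and $b_n\in U^2$ form left Cauchy sequences. With $x,y$ as in \eqref{eq:xy}, we have $x^*y\zeta=0$. Let $q=s(y\zeta)\le r$. For every $\eta\in P$, the vectors $y\zeta$ and $x\eta$ are orthogonal elements of $P$, so $qx\eta=0$ and
\[
\omega_\eta(a_n^{-1}\cdot q)=\nm{qa_n\eta}^2\longrightarrow\nm{qx\eta}^2=0.
\]
Thus $a_n^{-1}\cdot q\to0$ $\sigma$-weakly. For each $m$, the sequence $(a_n^{-1}b_m)_n$ now shows that the projection $b_m^{-1}\cdot q\le r$ is $U^3$-null. This projection is the support of $b_m^{-1}y\zeta$, so $\ip{y\zeta,b_m\xi}=0$. Letting $m\to\infty$, we conclude that $\ip{\zeta,\xi}=\ip{y\zeta,y\xi}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:vN}]
If a normal state is fixed by an open subgroup $V$, it vanishes on all $V$-null projections, so its support is orthogonal to $w_V$. Hence
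\begin{equation}\label{eq:perp}
s(\Phi)\le1-w\quad\text{for every orthogonal system }\Phi.
\end{equation}
Take $\Phi$ maximal and let $r=1-w-s(\Phi)$. If $r\ne0$, then Lemma~\ref{l:null} and Theorem~\ref{th:cone} contradict Lemma~\ref{l:maximal}. So $s(\Phi)=1-w$.

It remains to adjust the stabilizers. Let $\phi\in\Phi$ have stabilizer $V$, and let $V'=\Comm_G(V)$ be the group of those $g$ for which $V\cap gVg^{-1}$ has finite index in both $V$ and $gVg^{-1}$. The group $V'$ is a union of finitely many double cosets of $V$, each of which contains finitely many left cosets. So $[V':V]<\infty$, and therefore $\Comm_G(V')=\Comm_G(V)=V'$. The average $\phi'$ of the finite set $V'\cdot\phi$ has stabilizer $V'$, and $G\cdot\phi'$ is an orthogonal system with $s(G\cdot\phi')=s(G\cdot\phi)$. We make this replacement in each orbit.
\end{proof}

For Theorem~\ref{th:groups}, we use a result of Kwiatkowska and Solecki.

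\begin{fact}[{\cite[Theorem~1.2]{KS}}]\label{f:KS}
If $G$ is a closed group of isometries of a locally compact, separable metric space, then each neighborhood contains a closed subgroup $L$ such that $G/L$ is locally compact.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{th:groups}]
Let $\Phi$ be a maximal orthogonal system and suppose that $r=1-s(\Phi)\ne0$. Pick a unit vector $\xi\in P(r)$ and a closed subgroup $L$ contained in $\{g : \nm{g\xi-\xi}<1/2\}$. In the first case, we choose $L$ with $G/L$ locally compact, and in the dissociated case, we choose it open. By Lemma~\ref{l:average}, $L$ fixes some non-zero $\eta\in P(r)$.

In the first case, the map $g\mapsto g\eta$ factors continuously through $G/L$, so condition (ii) of Theorem~\ref{th:cone} holds. In the second, Lemma~\ref{l:finite} and Proposition~\ref{p:orthonormal} apply. Either way, some vector of $P(r)$ has an orthonormal orbit, contradicting Lemma~\ref{l:maximal}.
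\end{proof}

\begin{cor}\label{c:rep}
Every unitary representation $\cK$ of a Roelcke precompact Polish group splits as $\cK_0\oplus\cK_1$, where:
\begin{enumerate}
\item $\cK_0$ is a direct sum of representations induced from finite-dimensional representations of open subgroups;
\item for every neighborhood $U$, the space $\cK_1$ is the closed span of those $\zeta\in\cK_1$ for which $0$ is in the weak closure of $U\zeta$.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Theorem~\ref{th:vN} to the conjugation action on $B(\cK)$, and put $\cK_0=(1-w)\cK$ and $\cK_1=w\cK$. The density operator of $\phi\in\Phi$ is compact and commutes with the stabilizer $V$ of $\phi$. So the range of the support of $\phi$ is a direct sum of finite-dimensional $V$-invariant subspaces. The translates of this range by distinct cosets of $V$ are orthogonal, which proves (i).

If $q$ is $U$-null, as witnessed by $(u_n)$, then $u_n\zeta\to0$ weakly for every $\zeta\in q\cK$. The same holds for $w\zeta$, because $w$ commutes with $G$. As $w\le w_U$, these vectors $w\zeta$ span a dense subspace of $\cK_1$.
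\end{proof}

For non-archimedean groups, $w=0$ by Theorem~\ref{th:groups} and \eqref{eq:perp}. We thus recover the decomposition into induced representations proved in \cite{T12}.

\subsection{Non-singular actions}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume that $\mu$ is a probability measure. Apply Theorem~\ref{th:vN} to $N=L^\infty(\Omega,\mu)$, and let $\Ow$ be the set corresponding to $w$. The members of $\Phi$ are absolutely continuous probability measures with disjoint supports, so there are countably many of them. For each orbit in $\Phi$, let $\Omega_i$ be the union of the supports of its members. This gives (i).

A set $B$ is $U$-null iff $\mu(u_nB)\to0$ for some $u_n\in U$. Suppose that this holds and that $\mu(B)>0$. For each fixed $j$, we have $\mu(u_j^{-1}u_nB)\to0$ by non-singularity. After passing to a subsequence, we may therefore assume that $\sum_{j<k}\mu(u_j^{-1}u_kB)<\mu(B)$. Then
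\[
B'=B\setminus\bigcup_{j<k}u_j^{-1}u_kB
\]
has positive measure, and the sets $u_jB'$ are pairwise disjoint. As $w\le w_U$ and subsets of $U$-null sets are $U$-null, every subset of $\Ow$ of positive measure contains a set of positive measure that is weakly wandering in $U$. A maximal disjoint family of such subsets is countable and covers $\Ow$, which proves (ii).

For uniqueness, note that a set weakly wandering in $U$ is $U$-null, so any set as in (ii) is contained in $\Ow$. On the other hand, any set as in (i) is disjoint from $\Ow$ by \eqref{eq:perp}.
\end{proof}

A Borel action of a Polish group on a Polish space with a $\sigma$-finite quasi-invariant measure is a non-singular action in our sense, since Borel homomorphisms between Polish groups are continuous.

\begin{cor}\label{c:cont}
Let a Roelcke precompact Polish group $G$ act continuously on a Polish space $X$, and let $\mu$ be a locally finite, quasi-invariant Borel measure. Suppose that every point lies in an open set $O$ for which there are a neighborhood $U$ and $c>0$ with
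\[
\mu(uB)\ge c\,\mu(B)\quad\text{for all $u\in U$ and all Borel $B\sub O$}.
\]
Then the action is a countable disjoint union of actions induced from pmp actions of open subgroups. If $G$ has no proper open subgroups, it preserves a probability measure equivalent to $\mu$.
\end{cor}
\begin{proof}
By continuity and local finiteness, we can shrink $O$ and $U$ so that $\mu(UO)<\infty$. Then every subset of $O$ that is weakly wandering in $U$ is null, so $\mu(O\cap\Ow)=0$. Countably many such sets $O$ cover $X$.
\end{proof}

The hypothesis holds, in particular, when the locally finite measure $\mu$ is invariant or has a jointly continuous Radon--Nikodym cocycle.

\section{Some classical groups and examples}

The proof of Theorem~\ref{th:classical} is the only place where we use a classification of representations.

\begin{fact}[Kirillov~\cite{Kir}, Olshanski~\cite{Ols}]\label{f:KO}
Every unitary representation of $\mathrm U(\ell^2)$ or $\mathrm O(\ell^2_\R)$ is a direct sum of subrepresentations of the tensor representations $(\ell^2)^{\otimes k}\otimes(\cl{\ell^2})^{\otimes l}$, for $k,l\ge0$.
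\end{fact}

\begin{lemma}\label{l:analytic}
Let $K\actson(\Omega,\mu)$ be a non-singular action of a compact, connected Lie group. If the orbit of $\xi\in L^2(\Omega)$ spans a finite-dimensional space, then $\supp\xi$ is $K$-invariant.
\end{lemma}
\begin{proof}
Let $\xi_1,\dots,\xi_d$ be a basis of the span and write $k\xi=\sum_jc_j(k)\xi_j$. The functions $c_j$ are real-analytic, and they are linearly independent because the orbit spans the space. The set $F=\bigcup_j\supp\xi_j$ is the least set that supports the whole span, so it is $K$-invariant. For $\omega\in F$, the analytic function $k\mapsto\sum_jc_j(k)\xi_j(\omega)$ is not identically zero, so its zero set is Haar null. By Fubini's theorem, $\supp(k\xi)=F$ for some $k$, and hence $\supp\xi=k^{-1}F=F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:classical}]
First let $G$ be $\mathrm U(\ell^2)$ or $\mathrm O(\ell^2_\R)$. Let $K_m$ be $\mathrm U(m)$ or $\mathrm{SO}(m)$, respectively, so that $\bigcup_mK_m$ is dense in $G$. Let $G_n$ be the pointwise stabilizer of the basis vectors $e_1,\dots,e_n$. It suffices to find a non-zero, non-negative, invariant vector in the Koopman representation of every action on a non-null space. Indeed, the square of such a vector is the density of a finite invariant measure, and one concludes by exhaustion.

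By Fact~\ref{f:KO}, there is a non-zero intertwiner from a tensor representation to $L^2(\Omega)$. It sends some tensor product of basis vectors to a vector $\xi\ne0$. This vector is fixed by some $G_n$ with $n\ge1$, and its orbit under each $K_m$ spans a finite-dimensional space. By Lemma~\ref{l:analytic} and density, $\supp\xi$ is $G$-invariant. Thus $\zeta=|\xi|$ is fixed by $G_n$ and satisfies $\ip{g\zeta,\zeta}>0$ for all $g\in G$.

For $j\ge1$, let $g_j$ exchange $e_i$ and $e_{jn+i}$ for $1\le i\le n$ and fix the other basis vectors. The $g_j$ are conjugate under $G_n$, so $\ip{g_j\zeta,\zeta}$ is a positive constant. Also, $K_m$ fixes $g_j\zeta$ whenever $m\le jn$. Any weak cluster point of $(g_j\zeta)$ is therefore non-zero, non-negative, and $G$-invariant.

Now let $G=\Aut(\lambda)$. Identify the probability space with $\R^{\Z}$ equipped with the standard Gaussian measure. The Gaussian action is a continuous homomorphism $\mathrm O(\ell^2_\R(\Z))\to G$ whose image contains the Bernoulli shift $T$. By the previous case, there is a strictly positive $\zeta\in L^2(\Omega)$ fixed by $T$. We show that every $g\in G$ fixes $\zeta$.

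Consider a basic neighborhood $W=\{v : \lambda(vA\mathbin\triangle A)<\eps\text{ for all }A\in\cQ\}$, where $\cQ$ is a finite partition. As $T$ is mixing, for large $n$ we have
\[
\sum_{A,B\in\cQ}|\lambda(A\cap T^nB)-\lambda(A\cap gT^nB)|<\eps.
\]
Choose $u\in G$ that preserves every $A\in\cQ$ and, for all $A,B\in\cQ$, maps a subset of $A\cap T^nB$ of measure $\min(\lambda(A\cap T^nB),\lambda(A\cap gT^nB))$ into $A\cap gT^nB$. Then $\lambda(uT^nB\mathbin\triangle gT^nB)<\eps$ for all $B\in\cQ$, so $gT^n=uT^nv$ with $u,v\in W$. It follows that
\[
\nm{g\zeta-\zeta}=\nm{uT^nv\zeta-\zeta}\le\nm{u\zeta-\zeta}+\nm{v\zeta-\zeta}.
\]
Since $W$ was arbitrary, $g\zeta=\zeta$.
\end{proof}

We do not classify the actions that can occur on $\Ow$. The first two examples below show that this part appears even for continuous actions, both with and without an invariant measure. The last one concerns the hypothesis on the group.

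\begin{example}\label{ex:Cantor}
Let $X$ be the Stone space of the Boolean algebra generated by the intervals $[a,b)\sub[0,1)$ with rational endpoints. It is a Cantor space, and length defines a probability measure $\mu$ on it. Let $G$ be the group of homeomorphisms of $X$ that preserve the class of $\mu$. It is a closed subgroup of $\Homeo(X)\times\Aut^*(\mu)$, hence Polish, and it acts continuously on $X$. A basis of neighborhoods is given by the symmetric sets
\[
U(\cQ,\eps)=\{g : gA=A\text{ for all }A\in\cQ,\text{ and }\nm{g_*\mu-\mu}<\eps\},
\]
where $\cQ$ is a clopen partition and $\nm\cdot$ is the total variation norm. The density of an invariant $\sigma$-finite measure $\nu\ll\mu$ is invariant under rational rotations, hence constant. As $G$ does not preserve $\mu$, this forces $\nu=0$. We now check that $G$ is Roelcke precompact; Theorem~\ref{th:main} then gives $\Ow=X$.

Call a measure \emph{simple} if its density with respect to $\mu$ is locally constant with positive rational values. If $\sigma,\sigma'$ are simple and $C,C'$ are non-empty clopen sets, then matching distribution functions gives a piecewise affine homeomorphism $C\to C'$ that takes $\sigma|_C$ to a multiple of $\sigma'|_{C'}$.

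Fix $\cQ$ and $m\ge1$. For $g\in G$, choose a simple measure $\tau$ with $\nm{\tau-g_*\mu}<1/m$, and let $\sigma=\mu+\tau$, so that $\nm\sigma\le3$. Partition $X$ into the clopen cells
\[
C_{A,B,k}=A\cap gB\cap\{k/m\le d\mu/d\sigma<(k+1)/m\},\qquad A,B\in\cQ,\ 0\le k<m.
\]
Put $\sigma_1=\sum(k/m)\,\sigma|_{C_{A,B,k}}$ and $\sigma_2=\sigma-\sigma_1$. Then $\nm{\mu-\sigma_1}\le3/m$ and $\nm{g_*\mu-\sigma_2}\le4/m$.

We can split $G$ into finitely many classes such that any $g,g'$ in one class have non-empty cells for the same indices and satisfy $\sum|\sigma(C_{A,B,k})-\sigma'(C'_{A,B,k})|<1/m$. For such $g,g'$, let $u\in G$ map each non-empty cell $C$ onto the corresponding cell $C'$, taking $\sigma|_C$ to a multiple of $\sigma'|_{C'}$. Then $uA=A$ and $ugA=g'A$ for all $A\in\cQ$, and $\nm{u_*\sigma_i-\sigma_i'}\le1/m$ for $i=1,2$. Hence $\nm{u_*\mu-\mu}\le7/m$ and $\nm{(ug)_*\mu-g'_*\mu}\le9/m$. Both $u$ and $(ug)^{-1}g'$ therefore belong to $U=U(\cQ,10/m)$, and $g'\in UgU$.
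\end{example}

\begin{example}
The Maharam extension of the preceding action is an action of the same group on $X\times\R$ that preserves a $\sigma$-finite measure. Sets that are weakly wandering in $U$ lift to the extension, so $\Ow$ is again the whole space. Thus an action of a Roelcke precompact group can preserve a measure and still have no induced part.
\end{example}

\begin{example}
Roelcke precompactness cannot be weakened to its local version, which holds for all locally compact groups. For the translation action of $\R$ on itself, no set of positive measure is weakly wandering in $[-1,1]$. However, $\R$ has no proper open subgroup and preserves no probability measure on itself.
\end{example}

\end{document}
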